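\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sq}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal matching on quantum spheres]
{Optimal matching on the Brownian sphere and in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the cost of matching $n$ random points on a
Liouville quantum gravity sphere of Hausdorff dimension $d$. The
Wasserstein distance $W_p$ is of order $n^{-1/d}$ for $p<d$, of order
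$(\log n/n)^{1/d}$ for $p=d$, and polynomially larger for $p>d$.
On the Brownian sphere, the logarithm of Ajtai, Koml\'os and Tusn\'ady
therefore appears at the single exponent $p=4$. The usual comparison
between transport and Green energy relies on a smooth geometry. We replace
it by a comparison with a flux through dyadic squares, and we bound
this flux using the circle averages of the free field.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the random matching problem on a surface
which is itself random. We first introduce the surface and the cost.

Fix $\gamma\in(0,2)$ and put $Q=2/\gamma+\gamma/2$. Liouville quantum
gravity (LQG) associates to a Gaussian free field $h$ an area measure
$\mu_h$ \cite{DS} and a length metric $D_h$ \cite{DDDF,GM1,GM2}. This
metric induces the Euclidean topology, and its Hausdorff dimension is a
number $d=d_\gamma>2$ \cite{GP}. Let $(X,D_X,\pi)$ be the unit-area
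$\gamma$-quantum sphere of \cite{DMS}, with its metric and its area
measure. For $\gamma=\sqrt{8/3}$ one has $d=4$ and, up to a constant
factor in the metric, $X$ is the Brownian sphere \cite{MS,GM1}, the
scaling limit of uniform random quadrangulations \cite{LG,Mi}.

Conditionally on the surface, let $\nu_n$ be the empirical measure of $n$
independent points of law $\pi$. Let $\nu_n'$ be either $\pi$ itself or a
conditionally independent copy of $\nu_n$. For $p\geq1$ we study
$$W_p(\nu_n,\nu_n')^p=\inf_\Pi\int D_X(x,y)^p\,d\Pi(x,y),$$
where $\Pi$ runs over the couplings of the two measures. With the second
choice of $\nu'_n$, this is the least average cost of a perfect matching
between two samples. We write $U_n\lesssim_\PP V_n$ if $U_n/V_n$ is bounded
in probability as $n\to\infty$, and $U_n\asymp_\PP V_n$ if this holds in
both directions.

On the flat square, $W_p$ has order $(\log n/n)^{1/2}$ by the theorem of
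Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Sharp asymptotics were predicted
in \cite{CLPS} and proved in \cite{AST} for $p=2$; see \cite{AGGT} for
other exponents. On the cube $[0,1]^4$ the order is $n^{-1/4}$ for every
finite $p$; see \cite{GT}. For quantum surfaces, the best bounds we know of
come from the results for general metric spaces of Boissard and Le Gouic
\cite{BLG} and of Weed and Bach \cite{WB}. Combined with the volume
estimates of \cite{AFS}, they place $W_p$ between $n^{-1/d-o(1)}$ and
$n^{-1/\max(d,2p)+o(1)}$. This leaves the exponent undetermined for every
$p>d/2$. Our main result gives the exact order for all $p\leq d$.

\begin{theorem}[Matching on the quantum sphere]\label{thm:main}
For every $\gamma\in(0,2)$,
$$W_p(\nu_n,\nu_n')\asymp_\PP n^{-1/d}\quad\text{if }1\leq p<d,
\qquad\text{and}\qquad
W_d(\nu_n,\nu_n')\asymp_\PP\Big(\frac{\log n}{n}\Big)^{1/d}.$$
\end{theorem}

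The same estimates show that the polynomial rate changes as soon as $p>d$.

\begin{theorem}[Matching above the critical exponent]\label{thm:super}
Let $p>d$. Let $y_p$ be the positive root of
$\frac{\gamma^2}{2}y^2+\big(2-\frac{\gamma^2}{2}-\frac dp\big)y=1$,
which lies in $(0,1)$, and put
$$\alpha_p=\frac1d\Big(1-\frac{\gamma^2}{4}(1-y_p)\Big)<\frac1d .$$
Then $n^{-\alpha}\lesssim_\PP W_p(\nu_n,\nu_n')\lesssim_\PP n^{-1/p}$
for every $\alpha>\alpha_p$.
\end{theorem}

We do not identify limiting constants, nor the exact exponent for $p>d$.

Here is a heuristic reason for the value $p=d$. A flux $j$ can be relayed
by a region of area $j$, whose diameter is about $j^{1/d}$. One such step
costs $j^{1+p/d}$, which is quadratic in the flux exactly when $p=d$. So
$W_d^d$ should behave like the Green energy of $\nu_n-\pi$ regularized at
area $1/n$. This energy depends on the conformal structure rather than on
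the metric, and it has order $\log n/n$.

In smooth geometry, comparisons between $W_2^2$ and the Green energy are
due to \cite{Pe,AST,Le}. From this circle of ideas we borrow the use of the
Hopf--Lax semigroup \cite{BGL,Le}, which gives in Section \ref{sec:dual} a
class of test functions on any compact metric space. Section
\ref{sec:squares} collects estimates for the area and the diameter of dyadic
squares. Section \ref{sec:flux} contains the comparison between transport
and flux. Its main difficulty is that the surface has thin necks, where a
square is too light to relay the flux that crosses it. Section
\ref{sec:tail} bounds the flux without any logarithmic loss. Both theorems
are proved in Section \ref{sec:proof}, where the critical lower bound uses
a multiscale test function in the manner of \cite{AKT}.

\section{Reduction to a class of test functions}\label{sec:dual}

In this section $(X,D_X)$ is an arbitrary compact metric space. A pair
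$(u,\rho)$ is \emph{admissible} if $u$ is continuous,
$\rho:X\to(0,\infty)$ is $1$-Lipschitz, and
\begin{equation}\label{eq:adm}
|u(x)-u(y)|\leq C_p\,D_X(x,y)\,\rho(y)^{p-1}
\qquad\text{whenever }D_X(x,y)\leq\rho(y)/8 .
\end{equation}
Here $C_p$ is a sufficiently large constant depending only on $p$.

\begin{proposition}[Dual bound]\label{prop:dual}
For all probability measures $\nu,\pi$ on $X$ and all $\rho_0>0$,
$$W_p(\nu,\pi)^p\leq C_p\Big(\rho_0^p+\sup\Big\{\int u\,d(\nu-\pi)
-\int\rho^p\,d\pi\ :\ (u,\rho)\text{ admissible},\ \rho\geq\rho_0\Big\}\Big).$$
\end{proposition}

\begin{proof}
We start with a known device; see for instance \cite{KO}. Put
$\bar\nu=(\nu+\pi)/2$. Since $W_p(\nu,\bar\nu)\leq2^{-1/p}W_p(\nu,\pi)$, the
triangle inequality gives $(1-2^{-1/p})W_p(\nu,\pi)\leq W_p(\bar\nu,\pi)$.

For a continuous $f$, let $f_0=f$ and
$f_t(x)=\inf_y\{f(y)+t^{1-p}D_X(x,y)^p\}$. This is non-increasing in $t$, and
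convexity of $r\mapsto r^p$ gives
\begin{equation}\label{eq:HL}
f_{t+a}(x)\leq f_t(y)+a^{1-p}D_X(x,y)^p\qquad(t\geq0,\ a>0).
\end{equation}
Define
$$\Delta=f-f_1,\qquad u=3\int_{1/3}^{2/3}f_t\,dt,\qquad
\rho(x)=\rho_0\vee\inf_z\{\Delta(z)^{1/p}+D_X(x,z)\}.$$
Then $f_1\leq u\leq f$ and $\rho^p\leq\Delta+\rho_0^p$, so that
$$\int f_1\,d(\nu+\pi)-2\int f\,d\pi\leq
\int u\,d(\nu-\pi)-\int\rho^p\,d\pi+\rho_0^p .$$
By Kantorovich duality, the supremum of the left side over $f$ is
$2W_p(\bar\nu,\pi)^p$.

It remains to check \eqref{eq:adm}. Two applications of \eqref{eq:HL} give
$(f_{1/6}-f_{2/3})(y)\leq\Delta(z)+CD_X(y,z)^p$ for all $z$. Hence
$(f_{1/6}-f_{2/3})(y)\leq C\rho(y)^p$. For
$a=D_X(x,y)/\rho(y)\in(0,1/8]$ we get
$$u(x)-u(y)\leq3\int_{1/3}^{2/3}(f_{t-a}-f_t)(y)\,dt+a\rho(y)^p
\leq3a(f_{1/6}-f_{2/3})(y)+a\rho(y)^p\leq Ca\rho(y)^p.$$
For the opposite inequality, exchange $x$ and $y$, keep the same $a$, and
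use $\rho(x)\leq2\rho(y)$.
\end{proof}

\section{Areas and diameters of dyadic squares}\label{sec:squares}

Let $h$ be a whole-plane Gaussian free field, with circle averages $h_r(z)$,
normalized by $h_1(0)=0$. In the unit disc its covariance is $-\log|z-w|$.
Modulo constants, its law is invariant under translations and dilations.
Write $\mu=\mu_h$ and $D=D_h$. We use the following facts.

\begin{itemize}
\item[(F1)] Areas and lengths are determined locally by the field. Adding a
continuous function $f$ multiplies the area element by $e^{\gamma f}$ and
the length element by $e^{\gamma f/d}$. Under a conformal map $\varphi$,
they pull back to those of $h\circ\varphi+Q\log|\varphi'|$
\cite{DS,GM1,GM2}.
\item[(F2)] The area of a non-empty bounded open set has finite moments of
every order in $(-\infty,4/\gamma^2)$ \cite[Theorems 2.11 and 2.12]{RV}.
\item[(F3)] Let $K_1,K_2$ be disjoint connected compact subsets of a
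connected open set $U$, neither of them a point. The infimum of the
$D$-lengths of paths in $U$ from $K_1$ to $K_2$ has finite moments of every
real order \cite[Proposition 3.1]{DFGPS}.
\end{itemize}

\subsection{Local estimates}

Let $\Sq$ be the closed square of side $1/16$ centered at $0$. All squares
named $R,S,Z$ are closed dyadic subsquares of $\Sq$. Almost surely their
boundaries have no area. We write $z_S$, $r_S$ and $\hat S$ for the center,
the side and the parent of $S$, and $aS$ for the concentric square of side
$ar_S$. Let $\cS_g(S)$ be the set of the $4^g$ descendants of $S$ after $g$
generations, and let $\cS_k=\cS_k(\Sq)$. The discs
$\mathbb B_S=B(z_S,4r_S)$ satisfy $\mathbb B_S\subset\mathbb B_{\hat S}$. Put
$$m_S=(4r_S)^{\gamma Q}e^{\gamma h_{4r_S}(z_S)},\qquad
\chi(a)=a\gamma Q-a^2\gamma^2/2=2+(a-1)(2-a\gamma^2/2).$$

A family $(Y_S)$ of non-negative random variables is \emph{local} if $Y_S$ is
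a function of $h|_{\mathbb B_S}$ modulo constants. A family is \emph{light}
if it is bounded in $L^r$ for every finite $r$. Products of light families
are light.

If $B(z,r)$ and $w$ lie in the unit disc, then
\begin{equation}\label{eq:cov}
\operatorname{Cov}(h_r(z),h(w))=-\log\max(r,|w-z|).
\end{equation}
This is constant on $B(z,r)$. So a local $Y_Z$ is independent of the averages
over the circles in the unit disc that surround $\mathbb B_Z$. For
$Z\in\cS_g(R)$ and $a\in\mathbb R$ this gives
\begin{equation}\label{eq:mom}
\E[Y_Zm_Z^a]=(4r_Z)^{\chi(a)}\E Y_Z,\qquad
\E[Y_Z(m_Z/m_R)^a]=2^{-g\chi(a)}\E Y_Z .
\end{equation}

For each of the four halves of $S$ (top, bottom, left and right), take the
infimum of the lengths of the paths in that half which join its short sides.
Let $\ell(S)$ be the sum of these four numbers. Let $\delta(S)$ be the
$D$-diameter of $S$, and set
$$\delta^-(S)=D(\tfrac12S,\partial S),\qquad
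\delta^+(S)=2\sum_{g\geq0}\max_{Z\in\cS_g(S)}\ell(Z),\qquad
\kappa(S)=\min_{Z\in\cS_1(S)}D(Z,\partial(3Z)).$$
Four crossings as above form a connected set, which meets the corresponding
set of each child. Chaining them, as in \cite{DDDF,DFGPS}, gives
$\delta^-\leq\delta\leq\delta^+$.

By (F1), the ratios of $\mu(aS)$ (for $a\leq3$), $\ell(S)^d$,
$\delta^\pm(S)^d$ and $\kappa(S)^d$ to $m_S$ are local, and their joint law
does not depend on $S$. By (F2) and (F3), the families
$$\ell(S)^d/m_S,\qquad m_S/\delta^-(S)^d,\qquad(\kappa(S)^d/m_S)^{\pm1},
\qquad m_S/\mu(\tfrac14S)$$
are light. The following quantity will be used to cross thin necks. For
$S\neq\Sq$, let
$$A_S^*=1\vee\sup\Big\{8^d(g+2)^{2+2d}\frac{\delta^+(Z)^d}{\mu(Z)}\ :\
g\geq0,\ Z\in\cS_{g+1}(\hat S),\ 8(g+2)^2\delta^+(Z)\geq\delta^-(S)\Big\}.$$

\begin{lemma}[Diameter against area]\label{lem:local}
The family $\delta^+(S)^d/m_S$ is bounded in $L^\theta$ for
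$1\le\theta<4/\gamma^2$. The families $\delta^+(S)^d/\mu(S)$ and $A^*_S$ are
local and light.
\end{lemma}

\begin{proof}
Fix $1<\theta<4/\gamma^2$, so that $\chi(\theta)>2$. Let $(A_{R,Z})$ be light,
and let $(Y_Z)$ be local and bounded in $L^{\theta'}$ for all
$\theta'<4/\gamma^2$. H\"older's inequality and \eqref{eq:mom}, with $\theta'$
slightly larger than $\theta$, give
\begin{equation}\label{eq:sum}
\E\sum_{Z\in\cS_g(R)}A_{R,Z}\Big(Y_Z\frac{m_Z}{m_R}\Big)^\theta
\leq C4^g2^{-g\theta\chi(\theta')/\theta'}\leq Ce^{-cg}.
\end{equation}
In particular $\E\max_{Z\in\cS_g(S)}(\ell(Z)^d/m_S)^\theta\leq Ce^{-cg}$, and
Minkowski's inequality yields the first claim. Next, for $r\geq\theta$ and
$Z\subset S$, the inequality $\mu(Z)\leq\mu(S)$ implies
$$\Big(\frac{\ell(Z)^d}{\mu(S)}\Big)^r\leq
\Big(\frac{\ell(Z)^d}{m_Z}\Big)^r\Big(\frac{m_Z}{\mu(Z)}\Big)^{r-\theta}
\Big(\frac{m_S}{\mu(S)}\Big)^\theta\Big(\frac{m_Z}{m_S}\Big)^\theta .$$
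The first three factors are light, so the same argument bounds
$\delta^+(S)^d/\mu(S)$ in $L^r$. Finally,
$$(A_S^*)^r\leq1+\sum_{g\geq0}C(g+2)^C\sum_{Z\in\cS_{g+1}(\hat S)}
\Big(\frac{\delta^+(Z)^d}{\mu(Z)}\Big)^r
\Big(\frac{m_{\hat S}}{\delta^-(S)^d}\Big)^\theta
\Big(\frac{\delta^+(Z)^d}{m_Z}\cdot\frac{m_Z}{m_{\hat S}}\Big)^\theta .$$
The ratio $m_{\hat S}/m_S$ has a fixed lognormal law, so \eqref{eq:sum}
bounds the expectation. Locality holds because $\hat S\subset\mathbb B_S$.
\end{proof}

\subsection{Two charts on the sphere}

Let $h^0$ be a normalized whole-plane field and
$\phi=h^0-2Q\log\max(|z|,1)+c$. Ang, Holden and Sun
\cite[Theorem 1.2]{AHS} consider the infinite measure on quantum spheres,
embedded by a M\"obius map sampled from Haar measure. They prove that the
resulting field has, up to a constant factor, the law of $\phi$ with $c$
sampled independently from $e^{-2Qc}dc$.

Consequently the law of the unit-area quantum sphere, as a metric measure
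space, is absolutely continuous with respect to the law of the surface
defined by $\phi$ with $c$ chosen to give unit area. Boundedness in
probability is preserved by an absolutely continuous change of law. We may
therefore assume that $(X,D_X,\pi)$ is this last surface.

The law of $\phi$ is invariant under the change of coordinates $z\mapsto1/z$.
We use the two charts $w\mapsto32w$ and $w\mapsto1/(32w)$. The two images of
$\Sq$ cover $X$, and both contain a neighborhood of the point
$(1+i)/\sqrt2$. Fix a smooth probability measure $\omega$ supported in this
neighborhood. In each chart the field is a normalized whole-plane field $h$
plus a continuous function. We identify $3\Sq$ with its image and use the
notation above.

Let $\Omega_L$ be the event that the following hold in both charts.
\begin{itemize}
\item[(C1)] On $3\Sq$ we have $L^{-1}D\leq D_X\leq LD$ and
$L^{-1}\mu\leq\pi\leq L\mu$.
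\item[(C2)] We have $\delta(\Sq)\leq L$. The numbers $\mu(\frac12\Sq)$,
$\pi(X\setminus\Sq)$, $D_X(\frac12\Sq,X\setminus\Sq)$ and
$D_X(\Sq,X\setminus3\Sq)$ are at least $1/L$.
\item[(C3)] For all $k$ and $S\in\cS_k$, the numbers $m_S$, $\kappa(S)^d$ and
$\mu(\frac14S)$ lie in $[L^{-1}2^{-C_0k},L2^{C_0k}]$.
\end{itemize}
The variables in (C3) and their inverses have means at most exponential in
$k$. By the Borel--Cantelli lemma, we can fix $C_0=C_0(\gamma)\geq1$ so that
almost surely (C3) holds for some $L$. The same is true of (C2). It is also
true of (C1), by (F1), because continuous length metrics with locally
comparable length elements are bi-Lipschitz on compact sets. Thus
$\PP(\Omega_L)\to1$ as $L\to\infty$.

From now on $L\geq1$ is fixed, and the constants $C,c$ may depend on
$\gamma$, $p$ and $L$.

\section{Transport-flux comparison}\label{sec:flux}

This section is deterministic. We work on $\Omega_L$, in one chart. Let
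$\zeta$ be a signed measure on $\Sq$ such that $\zeta\geq-L\mu$,
$|\zeta|(\Sq)\leq2$, and $|\zeta|$ vanishes on the boundaries of dyadic
squares. Define the \emph{flux} through $S$ and the \emph{excess flux} at
length $s$ by
$$\Phi_S=\sum_{R\supsetneq S}\frac{r_S}{r_R}\sum_{R'\in\cS_1(R)}|\zeta(R')|,
\qquad
\mathcal E_s=\sum_{\substack{S\neq\Sq\\ \delta(S)\leq4s,\ \delta(\hat S)\geq s}}
\Phi_S\,\one\{A_S^*\Phi_S>s^d\}.$$

\begin{proposition}[Comparison between transport and flux]\label{prop:flux}
There are $\varepsilon,C>0$, depending only on $\gamma,p,L$, such that for
every $s_0>0$ and every admissible pair with $\rho\geq4s_0/\varepsilon$,
$$\int\big(u-\omega(u)\big)\,d\zeta\leq\frac12\int\rho^p\,d\pi
+C\sum_{s\in2^{\mathbb Z}\cap[s_0,L]}s^p\,\mathcal E_s .$$
\end{proposition}

Take $\varepsilon\leq1/(8L)$ and put $\rho_S=\min_S\rho$. Call $S$
\emph{large} if $\delta(S)>\varepsilon\rho_S$. There are finitely many large
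squares, and their ancestors are large. If $S$ is not large, \eqref{eq:adm}
gives
\begin{equation}\label{eq:osc}
\osc_Su\leq C\varepsilon\rho_S^p,
\end{equation}
with $C$ independent of $\varepsilon$. A \emph{cell} is a square which is not
large but whose parent is. If $\Sq$ is large, the cells tile it. For a cell
$S$ we have $\delta(\hat S)>\varepsilon\rho_{\hat S}\geq
\varepsilon\rho_S-L\varepsilon\delta(\hat S)$, and hence
\begin{equation}\label{eq:cell}
\delta(S)\leq\varepsilon\rho_S\leq2\delta(\hat S).
\end{equation}

The area of a cell may be much smaller than $(\varepsilon\rho_S)^d$. The next
lemma shows that such a cell can borrow area from another one.

\begin{lemma}[Borrowing area]\label{lem:borrow}
We have
$$\sum_{S\text{ cell}}\rho_S^p\,\frac{(\varepsilon\rho_S)^d}{A_S^*}
\leq2^{p+2}\int_\Sq\rho^p\,d\mu .$$
\end{lemma}

\begin{proof}
Given a cell $S$, we build a finite chain of cells $S_0=S,S_1,\dots,S_J$. If
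$S_j$ has a large sibling, choose one, and let $S_{j+1}$ be the cell inside
it which contains the center of $\hat S_j$. Otherwise the four children of
$\hat S_j$ are cells. In that case let $S_{j+1}$ be one of them with the
largest diameter, and stop. Consecutive cells touch, all of them lie in
$\hat S$, and the generation increases at every step except the last. Since
four siblings share a point, \eqref{eq:cell} gives
$\delta(S_J)\geq\delta(\hat S_J)/2\geq\varepsilon\rho_{S_J}/4$.

We claim that some index $j$ satisfies
\begin{equation}\label{eq:chain}
\delta(S_j)\geq\frac{\varepsilon\rho_S}{8(j+1)^2}.
\end{equation}
If not, the union of the chain has diameter at most $\varepsilon\rho_S/4$.
Then $\rho_{S_J}\geq\rho_S/2$ and $\delta(S_J)\geq\varepsilon\rho_S/8$, which
is a contradiction.

Let $j$ be the first such index, and put $Z=Z(S)=S_j$. The earlier cells have
total diameter at most $\varepsilon\rho_S/4$. Therefore
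$\rho_Z\geq\rho_S-L(\varepsilon\rho_S/4+\varepsilon\rho_Z)$, so that
$\rho_S\leq2\rho_Z$. Define $g=g(S)\geq0$ by $Z\in\cS_{g+1}(\hat S)$. Then
$j\leq g+1$, and \eqref{eq:chain} yields
$8(g+2)^2\delta^+(Z)\geq\varepsilon\rho_S\geq\delta^-(S)$. By the definition
of $A^*_S$,
$$\rho_S^p\,\frac{(\varepsilon\rho_S)^d}{A_S^*}\leq
2^p\rho_Z^p\,\frac{\mu(Z)}{(g+2)^2}.$$
The pair $(Z,g)$ determines $\hat S$, so it comes from at most four cells
$S$. We conclude by summing, since $\sum_{g\geq0}(g+2)^{-2}<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
If $\Sq$ is not large, then by \eqref{eq:osc} and (C2) the left side is at
most $C\varepsilon\int\rho^pd\pi$. This suffices for small $\varepsilon$.

Suppose that $\Sq$ is large, and let $u_R$ be the Lebesgue average of $u$ on
$R$. Telescoping along the dyadic tree gives
$$\int(u-\omega(u))\,d\zeta=\sum_{S\text{ cell}}\int_S(u-u_S)\,d\zeta
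+\sum_{R\text{ large}}\ \sum_{R'\in\cS_1(R)}\zeta(R')(u_{R'}-u_R)
+\zeta(\Sq)(u_\Sq-\omega(u)).$$
Let $R$ be large. Join two independent uniform points $x,y$ of $R$ by a
horizontal and a vertical segment. Each segment meets a given cell
$S\subset R$ with probability at most $r_S/r_R$. So the mean of
$|u(x)-u(y)|$ is at most
$$\Theta_R=2\sum_{S\text{ cell},\,S\subset R}\frac{r_S}{r_R}\osc_Su .$$
It follows that $|u_{R'}-u_R|\leq4\Theta_R$ and
$|u_\Sq-\omega(u)|\leq C\Theta_\Sq$. Moreover
$|\zeta|(S)\leq\zeta(S)+2L\mu(S)\leq2\Phi_S+2L\mu(S)$. Together with
\eqref{eq:osc}, these bounds give
$$\int(u-\omega(u))\,d\zeta\leq
C\varepsilon\sum_{S\text{ cell}}\rho_S^p\,(\mu(S)+\Phi_S).$$

By Lemma \ref{lem:borrow}, the terms $\mu(S)$ and the terms $\Phi_S$ with
$A_S^*\Phi_S\leq(\varepsilon\rho_S)^d$ contribute at most
$C\varepsilon\int\rho^pd\pi$. Fix $\varepsilon$ so that $C\varepsilon\leq1/2$.
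For each remaining cell, let $s$ be the power of two in
$(\varepsilon\rho_S/4,\varepsilon\rho_S/2]$. By \eqref{eq:cell} we have
$s_0\leq s\leq L$, and $\Phi_S$ is one of the terms of $\mathcal E_s$. Since
$\rho_S\leq4s/\varepsilon$, the proof is complete.
\end{proof}

\section{Estimates for the flux}\label{sec:tail}

Let $S\in\cS_k$ and let $R_i$ be its $i$-th ancestor. The flux of a random
sample is governed by the first of the two sums
$$F_S=\sum_{i=1}^k2^{-i}\sqrt{\mu(R_i)},\qquad
F_S'=\sum_{i=1}^k2^{-i}\sqrt{m_{R_i}} .$$
The second will serve for the lower bound. We reduce both to a functional of
Brownian motion.

Put $T_k=(k+2)\log2$, so that $e^{-T_k}=4r_S$. By \eqref{eq:cov}, the process
$B_\tau=h_{e^{-\tau}}(z_S)$, $\tau\geq\log2$, is the restriction of a
standard Brownian motion. It is independent of the lateral part
$h^\circ=h-h_{|\cdot-z_S|}(z_S)$ on $B(z_S,1/2)$. Let $\cR_S$ be the
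$\sigma$-field generated by $B$ up to time $T_k$. Local variables of $S$ are
independent of $\cR_S$.

Set $m(\tau)=e^{\gamma B_\tau-\gamma Q\tau}$, so that $m(T_k)=m_S$, and
$I_l=[(l-1)\log2,\,l\log2]$. Define the $\cR_S$-measurable variables
$$N_\sigma=e^{-2\sigma}\frac{m(T_k-\sigma)}{m_S},\qquad
a_l=\sup_{\sigma\in I_l}\sqrt{N_\sigma},\qquad
\Xi_S=\sum_{l=1}^{k+1}a_l\geq1 .$$

\begin{lemma}[Removing the lateral part]\label{lem:lateral}
Write $F_S=\sqrt{m_S}\,\Xi_SH_S$ and $F'_S=\sqrt{m_S}\,\Xi_SH'_S$. Then
$\E[H_S^r\mid\cR_S]\leq C_r$ for $1\leq r<8/\gamma^2$, and
$\E[(H'_S)^r\mid\cR_S]\leq C_r$ for all $r\geq1$.
\end{lemma}

\begin{proof}
For $l\geq1$ let $\mathbb A_l=\{w:2^{l+1}r_S\leq|w-z_S|<2^{l+2}r_S\}$ and
$$U_l=\int_{\mathbb A_l}\frac{d\mu(w)}{m(-\log|w-z_S|)} .$$
By (F1), $U_l$ is a function of $h^\circ$. It is at most a rescaled area as in
(F2), times the exponential of a Brownian oscillation over a time interval of
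length $\log2$. So $U_l$ is bounded in $L^\theta$ for $\theta<4/\gamma^2$.
Put also $\mathbb A_0=\mathbb B_S$, $U_0=\mu(\mathbb B_S)/m_S$ and $a_0=1$.
Each $U_l$ is independent of $\cR_S$, and
$\mu(\mathbb A_l)\leq4^la_l^2m_SU_l$. As
$R_i\subset\bigcup_{l\leq i}\mathbb A_l$, we get
$$F_S\leq2\sum_{l=0}^k2^{-l}\sqrt{\mu(\mathbb A_l)}
\leq2\sqrt{m_S}\sum_{l=0}^ka_l\sqrt{U_l}.$$
The conditional Minkowski inequality gives the first bound.

The circle $\partial\mathbb B_{R_i}$ lies in $\mathbb A_i\cup\mathbb A_{i+1}$.
Hence $m_{R_i}\leq C4^i(a_i+a_{i+1})^2m_Se^{\gamma G_i}$, where $G_i$ is the
average of $h^\circ$ on this circle. The variable $G_i$ is a centered Gaussian
of bounded variance, independent of $\cR_S$. The second bound follows in the
same way.
\end{proof}

Fix $q$ with $2<q<\min(4,8/\gamma^2)$ and let $\psi(v)=\min(v,v^q)$. This
function is increasing, and $\psi(Av)\leq A^q\psi(v)$ for $A\geq1$. The next
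estimate is a form of the tail bound for perpetuities \cite{Ke}. We need it
jointly with a count of squares, so we prove it directly.

\begin{lemma}[Counting squares]\label{lem:count}
For all $b,\lambda>0$,
$$\E\sum_S\one\{b\leq m_S<2b\}\,\psi(\Xi_S/\lambda)\leq\frac{C}{b\lambda^2}.$$
In particular, $\E\,\#\{S:b\leq m_S<2b\}\leq C/b$.
\end{lemma}

\begin{proof}
The $4^k$ terms of generation $k$ have the same expectation, which is that of
a functional of a Brownian motion $B$ on $[0,T_k]$. When $m_S\geq b$, we have
$4^k\leq b^{-1}e^{\gamma B_{T_k}-\gamma^2T_k/2}$. Weight the law of $B$ by
this exponential. By Girsanov's theorem,
$\widetilde B_\sigma=B_{T_k-\sigma}-B_{T_k}+\gamma\sigma$ becomes a standard
Brownian motion, and
$$N_\sigma=e^{\gamma\widetilde B_\sigma-\gamma^2\sigma/2},\qquad
m_S=e^{-2T_k}/N_{T_k}.$$
We may now use a single $\widetilde B$ for all $k$. Let $E_k$ be the event
$\{b\leq e^{-2T_k}/N_{T_k}<2b\}$. Define a measure on pairs
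$(k,\widetilde B)$ by
$\int G\,d\mathbf M=\sum_k\E[\one_{E_k}G(k,\widetilde B)]$. The sum in the
statement is at most $b^{-1}\int\psi(\Xi/\lambda)\,d\mathbf M$, where
$\Xi=\sum_{l=1}^{k+1}a_l$. Since $\int_0^\infty\psi'(v)v^{-2}dv<\infty$, it is
enough to show that
\begin{equation}\label{eq:weak}
\mathbf M(\Xi>x)\leq Cx^{-2}\qquad(x>0).
\end{equation}

For $j\geq0$ let $\tau_j$ be the first time at which $N=4^j$. As $N$ is a
continuous martingale tending to zero, $\PP(\tau_j<\infty)=4^{-j}$. On this
event put
$$\Lambda_j=\sum_{l\geq1}\min\Big(2,\ \sup_{\sigma\in I_l}
\sqrt{N_{\tau_j+\sigma}/N_{\tau_j}}\Big)\geq1 .$$
Since $\E\sup_{I_l}\sqrt N\leq Ce^{-cl}$, the strong Markov property and
Minkowski's inequality show that $\Lambda_j$ has bounded moments of every
order, conditionally on the past at $\tau_j$. Also $N\leq4^{j+1}$ before
$\tau_{j+1}$, so that
$$\Xi\leq C\sum_{j\geq0}2^j\Lambda_j\one\{\tau_j\leq T_k\}.$$

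The sequence $\log(e^{-2T_k}/N_{T_k})$ is a Gaussian random walk with drift
$-(2-\gamma^2/2)\log2<0$. After each visit to $[\log b,\log2b)$, it never
returns with a probability bounded below. So the number of $k$ such that
$T_k\geq\tau_j$ and $E_k$ occurs has a bounded conditional second moment. The
Cauchy--Schwarz inequality gives
$$\int\Lambda_j^3\,\one\{\tau_j\leq T_k\}\,d\mathbf M\leq C4^{-j}.$$
With $j=0$, this bounds the total mass of $\mathbf M$ and proves
\eqref{eq:weak} for $x\leq1$. For $x=2^J$ with $J\geq1$, the inequalities of
Markov and Minkowski in $L^3(\mathbf M)$ give
$$\mathbf M(\Xi>2^J)\leq\mathbf M(\tau_J\leq T_k)
+C2^{-3J}\Big(\sum_{j<J}2^j4^{-j/3}\Big)^3\leq C4^{-J}.$$
This proves \eqref{eq:weak}. The last assertion is the case $\lambda=1$.
\end{proof}

\begin{proposition}[Mean excess flux]\label{prop:excess}
Let $\zeta$ be the restriction of $\nu_n-\pi$ to a fixed Borel subset of
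$\Sq$. If $s\geq n^{-1/d}$, then
$$\E[\one_{\Omega_L}\mathcal E_s]\leq\frac{C}{ns^d}.$$
\end{proposition}

\begin{proof}
Put $t=s^d$. First condition on the surface and assume $\Omega_L$. The fourth
moment of a binomial variable gives
$\|\zeta(R')\|_4\leq C(\sqrt{\mu(R)/n}+1/n)$ for $R'\subset R$. Hence
$\|\Phi_S\|_4\leq C(F_S/\sqrt n+1/n)$. If $\delta(\hat S)\geq s$, then
$$\frac1n\leq\sqrt{\frac tn}\leq
2\Big(\frac{\delta^+(\hat S)^d}{\mu(\hat S)}\Big)^{1/2}\frac{F_S}{\sqrt n}.$$
Every non-negative random variable $\Phi$ satisfies
$\E[\Phi\one\{\Phi>a\}]\leq a\,\psi(\|\Phi\|_4/a)$. We apply this with
$a=t/A_S^*$. By Lemma \ref{lem:local}, there is a local and light family
$(A_S)$ such that
$$\E[\one_{\Omega_L}\mathcal E_s]\leq t\,\E\sum_{S\ne\Sq}A_S\,
\one\{\delta^-(S)\leq4s,\ \delta^+(\hat S)\geq s\}\,
\psi\Big(\frac{F_S}{t\sqrt n}\Big).$$

Now condition each term on $\cR_S$. The variables $m_S/\delta^-(S)^d$ and
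$\delta^+(\hat S)^d/m_S$ are local and have bounded means. By Markov's
inequality, the event in the indicator has conditional probability at most
$C\min(t/m_S,m_S/t)$. Since $q<8/\gamma^2$, H\"older's inequality and Lemma
\ref{lem:lateral} give some $\eta>0$ such that
$$\E[\one_{\Omega_L}\mathcal E_s]\leq Ct\,\E\sum_S
\min\Big(\frac t{m_S},\frac{m_S}t\Big)^\eta\,
\psi\Big(\frac{\sqrt{m_S}\,\Xi_S}{t\sqrt n}\Big).$$
By Lemma \ref{lem:count}, the squares with $b\leq m_S<2b$ contribute at most
$C(nt)^{-1}\min(t/b,b/t)^\eta$. It remains to sum over $b\in2^{\mathbb Z}$.
\end{proof}

\section{Proof of the matching theorems}\label{sec:proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main}
and \ref{thm:super}]
By the triangle inequality we may take $\nu_n'=\pi$. Let $\zeta_1$ and
$\zeta_2$ be the restrictions of $\nu_n-\pi$ to the unit disc and to its
complement. Each is carried by the square $\Sq$ of one chart, and
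$$\int u\,d(\nu_n-\pi)=\sum_{i=1}^2\int(u-\omega(u))\,d\zeta_i .$$
Apply Propositions \ref{prop:dual}, \ref{prop:flux} and \ref{prop:excess}
with $s_0=n^{-1/d}$ and $\rho_0=4s_0/\varepsilon$. We obtain
$$\E\big[\one_{\Omega_L}W_p(\nu_n,\pi)^p\big]\leq Cn^{-p/d}
+\frac Cn\sum_{s\in2^{\mathbb Z}\cap[n^{-1/d},L]}s^{p-d}.$$
This is $O(n^{-p/d})$ for $p<d$, $O(\log n/n)$ for $p=d$, and $O(1/n)$ for
$p>d$. We conclude by Markov's inequality, since $\PP(\Omega_L)\to1$.
\end{proof}

For the lower bounds we work in one chart, on $\Omega_L$, and $n$ is large.
The letter $\varepsilon\in(0,1)$ now denotes a new parameter, on which the
constants do not depend. We need three observations.

First, let $y\in\Sq$ and $0<D_X(x,y)<1/L$. Then $x\in3\Sq$. In a decreasing
sequence of dyadic squares containing $y$, take the last square $S$ with
$x\in3S$. By the definition of $\kappa$,
\begin{equation}\label{eq:pair}
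y\in S,\qquad x\in3S,\qquad\kappa(S)\leq LD_X(x,y).
\end{equation}

Second, for a continuous $u$ put
$\Delta_u(y)=\sup_x\{u(x)-u(y)-D_X(x,y)^p\}$. Integrating against a coupling
gives
\begin{equation}\label{eq:lower}
W_p(\nu_n,\nu_n')^p\geq\int u\,d(\nu_n-\nu_n')-\int\Delta_u\,d\nu_n' .
\end{equation}

Third, let $\varphi_R$ be a smooth function with values in $[0,1]$, equal to
$1$ on $\frac14R$ and to $0$ outside $\frac12R$, with
$|\nabla\varphi_R|\leq C/r_R$. Put
$\xi_R=\sqrt n\int\varphi_R\,d(\nu_n-\nu_n')$. The variance of $\varphi_R$
under $\pi$ is at least
$\pi(\frac14R)\pi(X\setminus\Sq)\geq L^{-2}\mu(\frac14R)$. The Berry--Esseen
theorem, applied conditionally on the surface and on $\nu_n'$, gives
\begin{equation}\label{eq:BE}
\PP\big(|\xi_R|\leq a\mid h\big)\leq
C\,\frac{a+n^{-1/2}}{\sqrt{\mu(\frac14R)}} .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main} for $p<d$]
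It is enough to consider $p=1$. Put $t=\varepsilon/n$. Let $\mathcal N$ be the
set of points of $\Sq$ within $D_X$-distance $t^{1/d}/L$ of the support of
$\nu_n$. Fix $\eta\in(0,1)$ with $1+2\eta<4/\gamma^2$. Given the surface, this
support meets $3S$ with probability at most $(Ln\mu(3S))^\eta$. By
\eqref{eq:pair}, locality and H\"older's inequality,
$$\E[\one_{\Omega_L}\nu_n'(\mathcal N)]
\leq C\,\E\sum_S\mu(S)(n\mu(3S))^\eta\one\{\kappa(S)^d\leq t\}
\leq Cn^\eta\,\E\sum_Sm_S^{1+\eta}\min(1,t/m_S)^{2\eta}.$$
By Lemma \ref{lem:count}, this is at most
$Cn^\eta\sum_{b\in2^{\mathbb Z}}b^\eta\min(1,t/b)^{2\eta}\leq C\varepsilon^\eta$.

On the other hand $\nu_n'(\Sq)\to\pi(\Sq)\geq L^{-2}$ in probability. So,
outside a subset of $\Omega_L$ of probability $C\varepsilon^\eta+o(1)$, we have
$\nu_n'(\Sq\setminus\mathcal N)\geq L^{-2}/2$. This mass must travel a distance
of at least $t^{1/d}/L$, whence $W_1\geq c(\varepsilon/n)^{1/d}$.
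\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main} for $p=d$]
Let $K=\lfloor\log_2n/(10C_0)\rfloor$, and let $\mathcal Q$ be the set of
squares $R\subset\frac12\Sq$ of generations $2,\dots,K$. We apply
\eqref{eq:lower} to
$$u=\frac{\varepsilon}{\sqrt n}\sum_{R\in\mathcal Q}
\sqrt{m_R}\,\sgn(\xi_R)\,\varphi_R .$$
By (C3), $\|u\|_\infty\leq n^{-2/5}$ and $\|\nabla u\|_\infty\leq1$ for large
$n$.

\emph{The first term of \eqref{eq:lower}.} It equals
$\frac\varepsilon n\sum_{R\in\mathcal Q}\sqrt{m_R}\,|\xi_R|$. Given $a>0$, call
$R$ bad if $\sqrt{m_R}\,|\xi_R|\leq a\mu(R)$. By \eqref{eq:BE}, (C3) and
\eqref{eq:mom},
$$\E\Big[\one_{\Omega_L}\sum_{R\text{ bad}}\mu(R)\Big]\leq CK\big(e(a)+n^{-2/5}\big),
\qquad e(a)=\E\bigg[\frac{\mu(R)}{m_R}
\min\bigg(1,\frac{a\mu(R)}{\sqrt{m_R\,\mu(\frac14R)}}\bigg)\bigg].$$
The number $e(a)$ does not depend on $R$, and it tends to $0$ with $a$ by
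dominated convergence. Also $\sum_{R\in\mathcal Q}\mu(R)\geq(K-1)/L$. Hence,
outside a subset of $\Omega_L$ of probability $Ce(a)+o(1)$,
\begin{equation}\label{eq:gain}
\int u\,d(\nu_n-\nu_n')\geq c\,a\,\varepsilon\,\frac{\log n}{n}.
\end{equation}

\emph{The second term.} By (C2), $\Delta_u$ vanishes outside $\Sq$. Let
$y\in\Sq$ and suppose that $u(x)-u(y)>D_X(x,y)^d$. The square $S$ of
\eqref{eq:pair} then satisfies $\kappa(S)^d\leq2L^dn^{-2/5}$. By (C3), its
generation is at least $K+2$. So among the $\varphi_R$ with
$R\in\mathcal Q$, only those of ancestors of $S$ can be non-zero on $3S$.
This gives
$$u(x)-u(y)\leq V_S:=C\varepsilon F_S'/\sqrt n .$$
If the generation of $S$ exceeds $\log_2n$, we also have $u(x)-u(y)\leq1/n$.
Otherwise $n^{-C}\leq m_S\leq n^C$ by (C3). Put
$A_S=1\vee L^dm_S/\kappa(S)^d$, which is local and light. By \eqref{eq:pair}
we have $V_S>m_S/A_S$, and therefore $V_S\leq A_S^q\,m_S\,\psi(V_S/m_S)$. We
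have shown that
$$\Delta_u\leq\frac1n+\sum_{S:\ n^{-C}\leq m_S\leq n^C}
\one_S\,A_S^q\,m_S\,\psi(V_S/m_S).$$

The right side depends only on the surface, and the conditional mean of
$\nu_n'$ is $\pi$. Use Lemma \ref{lem:lateral}, H\"older's inequality, and a
moment of $\mu(S)/m_S$ of order larger than one. We get
$$\E\Big[\one_{\Omega_L}\int\Delta_u\,d\nu_n'\Big]\leq\frac1n
+C\,\E\sum_{S:\ n^{-C}\leq m_S\leq n^C}m_S^2\,
\psi\Big(\frac{\varepsilon\,\Xi_S}{\sqrt{nm_S}}\Big).$$
By Lemma \ref{lem:count}, each dyadic range of $m_S$ contributes at most
$C\varepsilon^2/n$. The total is at most $1/n+C\varepsilon^2\log n/n$.

Compare this with \eqref{eq:gain} using Markov's inequality. Outside a subset
of $\Omega_L$ of probability $Ce(a)+C\varepsilon/a+o(1)$, we have
$W_d^d\geq c\,a\,\varepsilon\log n/n$. To conclude, choose $L$ large, then $a$
small, then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{theo:placeholder}]
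\end{proof}
```

```latex
% Replace the empty proof environment that ends the block above
% by the following text, which completes the paper.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:super}]
Fix $0<y<y_p$ and put $a=yd/p$ and $\beta=\varepsilon n^{-1/(2a)}$. We apply
\eqref{eq:lower} to $u=\beta\sgn(\xi_\Sq)\varphi_\Sq$. The first term is
$\beta n^{-1/2}|\xi_\Sq|$, and $1\lesssim_\PP|\xi_\Sq|$ by \eqref{eq:BE}.

For the second term, $\Delta_u$ again vanishes outside $\Sq$, and
\eqref{eq:pair} gives
$$\Delta_u\leq\sum_S\one_S\,C\beta r_S\,\one\{\kappa(S)^p\leq C\beta r_S\}
\leq C\sum_S\one_S\,(\beta r_S)^{1+a}\kappa(S)^{-dy}.$$
The variable $\mu(S)\kappa(S)^{-dy}/m_S^{1-y}$ is local and has bounded mean.
By \eqref{eq:mom},
$$\E\Big[\one_{\Omega_L}\int\Delta_u\,d\nu_n'\Big]\leq
C\beta^{1+a}\sum_{k\geq0}2^{-k(\chi(1-y)+a-1)} .$$
The series converges because
$$\chi(1-y)+a-1=1-\Big(2-\frac{\gamma^2}2-\frac dp\Big)y-\frac{\gamma^2}2y^2>0 .$$
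So the second term has mean at most $C\varepsilon^a\beta n^{-1/2}$ on
$\Omega_L$. Taking $\varepsilon$ small, we find
$$n^{-\frac1{2p}-\frac1{2dy}}\lesssim_\PP W_p(\nu_n,\nu_n').$$
Finally, the equation defining $y_p$ gives
$\frac1{2p}+\frac1{2dy_p}=\alpha_p$, and we let $y$ increase to $y_p$.
\end{proof}

\end{document}
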